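\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage,hyperref}
\newcommand{\ep}{\epsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Stochastic Fusion of Duality Functions for All Initial Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kuan's stochastic fusion merges blocks of sites of an exclusion process, and gives duality relations for the fused process for some initial conditions. We prove that a duality which also holds for the dynamics inside the blocks fuses to a duality for all initial conditions. Neither symmetry nor reversibility is assumed, orthogonality is preserved, and the hypothesis on the blocks cannot be dropped.

We then prove three results about specific models:

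1. For the single--species ASEP$(q,\vec m)$ and its dynamic versions, there is a converse. For every $q>0$, every $\vec m$ and generic bond speeds, all duality functions come from fusion, up to applying the generator and taking sums. This is false for two species.

2. The open ASEP$(q,\vec m)$, with one reservoir or with two in the reverse--bias regime, is dual to a dynamic ASEP$(q,\vec m)$ with killing. Liggett's condition is not needed.

3. The weakly asymmetric dynamic ASEP$(q,\vec m)$ converges to the space--time Ornstein--Uhlenbeck equation, for every bounded sequence $\vec m$ which has a mean. The case of constant $\vec m$ answers a question of Kuan.
\end{abstract}

\tableofcontents

\section{Introduction}

Stochastic fusion, introduced by Kuan \cite{Kuan}, builds particle systems with several particles per site out of exclusion processes. The lattice is cut into blocks of sizes $\vec m=(m_x)$. A fusion map $\Phi$ records the contents of each block, and a fission map $\Lambda$ redistributes the contents according to a stationary measure. A generator $L$ is then replaced by $\Lambda L\Phi$. Applied to the asymmetric simple exclusion process (ASEP), this gives an inhomogeneous version of the ASEP$(q,j)$ of \cite{CGRS}. The general results of \cite{Kuan}, Theorem 3.1 and Proposition 3.3 there, transfer a duality function $D$ to the fused process, but only for special initial laws, which in the applications are stationary. In order to fuse both of the dual processes, they also require $\Lambda$ to be a multiple of the transpose $\Phi^*$, which excludes asymmetric models.

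We remove both restrictions in Theorem \ref{Main}. If $D$ is a duality for the whole dynamics and for the dynamics inside the blocks, then $\Lambda D\Lambda'^*$ is a duality between the fused processes for all initial conditions. The two processes may be different, and may be irreversible, open or killed. The proof is short once the hypothesis is identified, and Proposition \ref{Counter} shows that the statement is false without it. The hypothesis holds for every \emph{local} duality, by which we mean one that holds bond by bond. The duality functions of Spitzer and Sch\"utz, which are the ones fused in \cite{Kuan}, are local.

It is then natural to ask whether fusion produces every duality. For single--species models, dynamic or not, Theorem \ref{Converse} shows that it produces every local duality. Moreover, if the bond speeds lie outside a hypersurface, every duality is a sum of powers of the generator applied to fused local dualities. The main step, Proposition \ref{Simple}, says that for arbitrary $q>0$ and $\vec m$, a generic generator has no degeneracies besides those forced by the Temperley--Lieb algebra. Proposition \ref{Sharp} shows that neither ``single--species'' nor ``generic'' can be omitted. We do not determine whether the equal speeds lie on the exceptional hypersurface.

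For open boundaries, Theorem \ref{Open} gives an explicit invertible duality between the open ASEP$(q,\vec m)$ and a dynamic ASEP$(q,\vec m)$, whose dynamic parameter is the ratio of the two rates of the left reservoir. The dual is a Markov process with killing if there is one reservoir, or if two reservoirs drive the current against the bulk drift. For comparison, the open ASEP duality of \cite{Kuan} has $m_x=1$ and a one--way reservoir, and those of Barraquand and Corwin \cite{BC}, for different observables, have $m_x=1$ and assume Liggett's condition on the boundary rates. See \cite{BC} for a review of other open dualities.

For the dynamic models, Corwin, Ghosal and Matetski \cite{CGM} proved that Borodin's dynamic ASEP \cite{Bor} converges to the space--time Ornstein--Uhlenbeck equation. Kuan \cite[Section 5.4]{Kuan} asked whether the fused process does too, and stochastic PDE limits of this process are also proposed as a problem in \cite{GW}. Theorem \ref{OU} gives a positive answer, and allows inhomogeneous $\vec m$. In place of the Hopf--Cole transform, the proof uses a fused two--particle duality to establish local equilibrium.

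Many particular higher spin dualities are already known for all initial conditions, by computations in representations of quantum groups. The closest results are those of Franceschini, Kuan and Zhou \cite{FKZ} for the inhomogeneous multi--species ASEP, and of Groenevelt and Wagenaar \cite{GW} for the dynamic ASEP$(q,\vec m)$ with closed boundaries. We make no claim to those dualities. What is added here is a transfer principle which needs no algebra, its converse, and the two applications. In the symmetric case, passing to higher spin by lumping sites goes back at least to \cite{GKRV}. A description of ASEP$(q,j)$ through idempotents of the Hecke algebra is in \cite{Buf}. The part of Theorem \ref{Converse} about local dualities can also be deduced from a theorem of Flores and Peltola \cite{FP} on the Jones--Wenzl algebra.

Section 2 fixes notation and computes the fused rates. Section 3 contains the general theorem. Section 4 treats the converse and open boundaries, and Section 5 treats the scaling limit.

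\section{Background and Notations}

\subsection{Duality and stochastic fusion}\label{Setup}

State spaces are finite until Section 5. Matrices act on functions, and $^*$ denotes the transpose. Generators are allowed to include killing. A matrix $D$ is a \emph{duality} between the generators $L$ and $L'$ if $LD=DL'^*$. Equivalently,
$$
\mathbb E_s[D(X_t,s')]=\mathbb E_{s'}[D(s,X'_t)]\quad\text{for all } s,s' \text{ and } t\geq0,
$$
where $D$ is taken to be zero after killing. Suppose that $L=\sum_ic_iL_i$ and $L'=\sum_ic_iL_i'$ are sums over bonds and reservoirs, with \emph{speeds} $c_i>0$. We call $D$ \emph{local} if $L_iD=DL_i'^*$ for every $i$.

Let $\phi:S\to\hat S$ be a surjection, and set $\Phi(s,\hat s)=1_{\{\phi(s)=\hat s\}}$. Write $L=A+B$ as a sum of two generators. We assume that $A$ has no killing, that its jumps preserve $\phi$, and that it has a unique stationary distribution $\Lambda(\hat s,\cdot)$ on each fibre $\phi^{-1}(\hat s)$. In the examples, $\phi$ counts the particles of each species in each block, and $A$ consists of the bonds inside the blocks. By the ergodic theorem for finite chains,
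\begin{equation}\label{E}
\Lambda\Phi=\mathrm{Id},\qquad E:=\Phi\Lambda=\lim_{t\to\infty}e^{tA}.
\end{equation}
The \emph{fused process} is the process with generator $\hat L=\Lambda L\Phi=\Lambda B\Phi$. Primes denote the same objects for a second process.

\begin{remark}
The generator $\hat L$ is the one whose rates are computed in \cite{Kuan}. The matrices $Q_t=\Lambda e^{tL}\Phi$ used there have derivative $\hat L$ at $t=0$, but need not form a semigroup. For one symmetric particle with blocks $\{1,2\},\{3\}$, we have $Q_t(3,3)=\frac13+\frac12e^{-t}+\frac16e^{-3t}$, which is impossible for a two--state chain. So the Markov property in \cite[Theorem 3.1(a)(i)]{Kuan} does not hold in general, and we do not use it. The fused process is instead the limit of $\phi(X_t)$ when $A$ is sped up, by Kurtz's averaging theorem \cite{Kurtz}. Theorem \ref{Main} covers both $e^{t\hat L}$ and $Q_t$.
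\end{remark}

\subsection{Single--species models}\label{Models}

Fix $q>0$ and let $[n]=(q^{n/2}-q^{-n/2})/(q^{1/2}-q^{-1/2})$, with $[n]=n$ if $q=1$. A configuration on $M$ sites is a path $s=(s_0,\ldots,s_M)$ with $s_0$ fixed, where $s_i-s_{i-1}$ is $-1$ if site $i$ is occupied and $+1$ otherwise. The number of particles may be prescribed. Let $w$ be a solution of
$$
w(a+1)+w(a-1)=[2]w(a)
$$
which is positive at all heights that occur. If $s_{i-1}=s_{i+1}$, let $s^i$ be the path with $s_i$ replaced by $2s_{i-1}-s_i$. For $1\le i<M$, define
\begin{equation}\label{Li}
L_if(s)=1_{\{s_{i-1}=s_{i+1}\}}\frac{w(s_i)}{w(s_{i-1})}\big(f(s^i)-f(s)\big).
\end{equation}
We call this a \emph{single--species model with parameter $q$}. The choice $w(a)=q^{a/2}$ is ASEP with right jump rate $q^{-1/2}$ and left jump rate $q^{1/2}$. The choice $w(a)=q^{a/2}+\alpha q^{-a/2}$ is the dynamic ASEP of \cite{Bor}, with all rates divided by $q^{1/2}$. At $q=1$, the choices $w(a)=1$ and $w(a)=a-\lambda$ are the symmetric process (SSEP) and the dynamic SSEP.

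Fix positive integers $\vec m=(m_1,\ldots,m_N)$, and let $M_x=m_1+\cdots+m_x$, with $M_N=M$. Fusion retains the heights $h_x=s_{M_x}$. Write $\hat L_x=\Lambda L_{M_x}\Phi$.

\begin{lemma}\label{Rates}
Suppose that a block of length $m$ has heights $a$ and $b$ at its two ends. Under $\Lambda$, the height next to the first of these ends equals $a\pm1$ with probability
$$
p_m^{\pm}(a,b)=\frac{\big[\frac{m\pm(b-a)}2\big]\;w\big(\frac{a+b\mp m}2\big)}{[m]\,w(a)}.
$$
Consequently, $\hat L_x$ moves $h_x$ to $h_x\pm2$ at rate
\begin{equation}\label{r}
r_x^{\pm}=\frac{w(h_x)}{w(h_x\pm1)}\,p^{\pm}_{m_x}(h_x,h_{x-1})\,p^{\pm}_{m_{x+1}}(h_x,h_{x+1}),
\end{equation}
which is read as zero if one of the two probabilities vanishes.
\end{lemma}

\begin{proof}
The weight $\prod_i1/w(s_i)$ is reversible for \eqref{Li}, and is unchanged when the path is read backwards. Let $Z(a;k,l)$ be the total weight, endpoints included, of the paths from $a$ with $k$ down steps and $l$ up steps. Splitting off the first step gives $w(a)Z(a;k,l)=Z(a+1;k,l-1)+Z(a-1;k-1,l)$. We also have
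$$
[l]w(a-k)+[k]w(a+l)=[k+l]w(a),
$$
since this is linear in $w$ and holds for $q^{\pm a/2}$ (for $1$ and $a$, if $q=1$). By induction on $k+l$,
$$
Z(a;k,l)=\frac{[k+l]!}{[k]!\,[l]!}\prod_{j=-k}^{l}\frac1{w(a+j)}.
$$
The two terms of the recursion, divided by their sum, are $p_m^{\pm}(a,b)$ with $m=k+l$ and $b=a+l-k$. Formula \eqref{r} follows because the blocks are independent under $\Lambda$.
\end{proof}

Throughout, (dynamic) ASEP$(q,\vec m)$ means the process $\sum_xc_x\hat L_x$. Up to the choice of speeds and notation, \eqref{r} agrees with the process of \cite{GW}. The closed formulas displayed in \cite[Section 5.3]{Kuan} differ from \eqref{r} in some exponents; we follow the definition by fusion.

\subsection{The Temperley--Lieb algebra}\label{TL}

The operators $e_i=-L_i$ satisfy
$$
e_i^2=[2]e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad e_ie_j=e_je_i\quad(|i-j|>1).
$$
The first relation holds because the two rates at a bond sum to $[2]$. For the second, restrict to three consecutive sites with one or two particles. There $e_i$ and $e_{i+1}$ have rank one, and $\mathrm{tr}(e_ie_{i+1})$ is the product of the two rates out of the middle state, which is $1$. The transposes $e_i^*$ satisfy the same relations.

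We use the following classical facts \cite{Wenzl,GHJ}. For $q>0$, the real algebra $\mathrm{TL}_M$ defined by these relations is a direct sum of full matrix algebras. Its irreducible modules, without repetition, are the spaces $W_d$ of functions on paths with $s_0=1$, $s_M=d$ and all $s_i\geq1$. The action on $W_d$ is given by \eqref{Li} with $w(a)=[a]$, where $f$ is taken to be zero on paths which touch $0$. This is the seminormal form, up to a diagonal change of basis.

\section{Fusion of duality functions}

In this section we only assume the setting of Section \ref{Setup}. Measures are identified with diagonal matrices.

\begin{theorem}\label{Main}
Suppose that $LD=DL'^*$ and $AD=DA'^*$. Set $\hat D=\Lambda D\Lambda'^*$.

(a) We have $\Lambda D=\hat D\Phi'^*$ and $D\Lambda'^*=\Phi\hat D$. In other words, $\hat D$ can be computed by averaging over one variable, with the other at any point of its fibre.

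(b) The fused processes are dual for all initial conditions:
$$
\hat L\hat D=\hat D\hat L'^*.
$$
More generally, $KD=DK'^*$ implies $(\Lambda K\Phi)\hat D=\hat D(\Lambda'K'\Phi')^*$ for any matrices $K,K'$. In particular $Q_t\hat D=\hat DQ_t'^*$, and $\hat D$ is local if $D$ is.

(c) If $D$ is invertible, then so is $\hat D$. If $\pi,\pi'$ are positive stationary measures of $A,A'$ and $D^*\pi D=\pi'^{-1}$, then $\hat D^*\hat\pi\hat D=\hat\pi'^{-1}$, where $\hat\pi,\hat\pi'$ are the pushforward measures.
\end{theorem}

\begin{proof}
(a) Letting $t\to\infty$ in $e^{tA}D=De^{tA'^*}$ and using \eqref{E} gives
$$
\Phi\Lambda D=D\Lambda'^*\Phi'^*.
$$
Multiply on the left by $\Lambda$ for the first identity, and on the right by $\Lambda'^*$ for the second.

(b) Using each identity of (a) once,
$$
\Lambda K\Phi\hat D=\Lambda KD\Lambda'^*=\Lambda DK'^*\Lambda'^*=\hat D\Phi'^*K'^*\Lambda'^*.
$$
Now take $K$ to be $L$, $e^{tL}$ or $L_i$.

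(c) By (a), the matrix $\Phi'^*D^{-1}\Phi$ is a two--sided inverse of $\hat D$. Next, uniqueness of the stationary distributions gives $\pi'(s)=\hat\pi'(\phi'(s))\Lambda'(\phi'(s),s)$, so that $\Lambda'\pi'^{-1}\Lambda'^*=\hat\pi'^{-1}$. Since $\hat\pi=\Phi^*\pi\Phi$, we obtain
$$
\hat D^*\hat\pi\hat D=(\Phi\hat D)^*\pi(\Phi\hat D)=\Lambda'D^*\pi D\Lambda'^*=\hat\pi'^{-1}.
$$
\end{proof}

\begin{remark}
If the two processes agree and $\Lambda$ is a multiple of $\Phi^*$, then $\hat D$ is a multiple of the function $\Lambda D\Phi$ in \cite[Proposition 3.3]{Kuan}, and (b) is the conclusion of that proposition with the initial law removed. In general $\Lambda D\Phi=\hat D\Phi^*\Phi$, which is $\hat D$ multiplied by the size of a fibre. This accounts for the observation in \cite{Kuan} that $\Lambda D\Phi$ fails to be a duality for general $\vec m$ when $D$ is Sch\"utz's function \cite{Sch}.
\end{remark}

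\begin{prop}\label{Counter}
Without the hypothesis $AD=DA'^*$, a self--duality need not fuse to a self--duality. Furthermore, two processes may have an invertible duality while their fusions have only constant dualities.
\end{prop}

\begin{proof}
Take one SSEP particle on four sites, with blocks $\{1,2\},\{3\},\{4\}$ and the self--duality $D(i,j)=1_{\{i+j=5\}}$. Then
$$
\hat L=\begin{pmatrix}-\frac12&\frac12&0\\1&-2&1\\0&1&-1\end{pmatrix},\qquad
\hat D=\frac12\begin{pmatrix}0&1&1\\1&0&0\\1&0&0\end{pmatrix},
$$
and the $(1,3)$ entries of $\hat L\hat D$ and $\hat D\hat L^*$ are $-1/4$ and $0$.

For the second statement, take one SSEP particle on three sites, with speeds $(1,2)$ for $L$ and $(2,1)$ for $L'$. Reflection is an invertible duality. With blocks $\{1,2\},\{3\}$, the fused generators have spectra $\{0,-3\}$ and $\{0,-3/2\}$, so every duality between them is constant.
\end{proof}

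\section{Duality functions of ASEP$(q,\vec m)$}

\subsection{Fusion produces all dualities}

\begin{theorem}\label{Converse}
Consider two single--species models with the same parameter $q>0$, fused with the same $\vec m$.

(a) The map $D\mapsto\Lambda D\Lambda'^*$ sends the local dualities of the two models onto the local dualities of their fusions.

(b) There is a nonzero polynomial $R$, depending only on $q$ and $\vec m$, with the following property. If $R(c_1,\ldots,c_{N-1})\neq0$, then the dualities between $\hat L=\sum_xc_x\hat L_x$ and $\hat L'=\sum_xc_x\hat L'_x$ are exactly the finite sums
\begin{equation}\label{Sum}
\sum_{k\geq0}\hat L^k\,\Lambda D_k\Lambda'^*,
\end{equation}
where the $D_k$ are local dualities of the unfused models.
\end{theorem}

Taking all $m_x=1$ in (b) shows that, for these models and generic speeds, the hypothesis of Theorem \ref{Main} loses nothing except powers of the generator.

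We begin by fusing the modules $W_d$. Let $A$ be the sum of the $L_i$ inside the blocks. For positive integers $a,b$, write $a\sim_mb$ if
$$
|a-b|\le m\le a+b-2\quad\text{and}\quad a-b\equiv m\pmod 2.
$$
This says that there are paths of length $m$ from $a$ to $b$, and that none of them touches $0$. Call $h=(h_0,\ldots,h_N)$ \emph{admissible} if $h_0=1$ and $h_{x-1}\sim_{m_x}h_x$ for all $x$.

On $W_d$, the operator $A$ generates a chain which is killed when the path touches $0$. Inside a fibre of $\phi$, it is never killed if $h$ is admissible, and is killed almost surely otherwise. So $E=\lim e^{tA}$ exists, and $\hat W_d:=EW_d$ is the space of functions on admissible sequences with $h_N=d$. By Lemma \ref{Rates}, the operator $\hat L_x=EL_{M_x}E$ acts on it with the rates \eqref{r} for $w(a)=[a]$, a jump to an inadmissible sequence being a killing. Set
$$
\hat W=\bigoplus_d\hat W_d,\qquad T_x=\hat L_x+\frac1{[2]},\qquad \ell_m(a,b)=[a-1]p_m^+(a,b)-[a+1]p_m^-(a,b).
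$$

\begin{lemma}\label{Entries}
(a) The off--diagonal entries of $T_x$ are positive between admissible sequences which differ only in $h_x$, by $\pm2$, and are zero otherwise. If $a=h_x\geq2$, then
\begin{equation}\label{Diag}
T_x(h,h)=-\frac{\ell_{m_x}(a,h_{x-1})\,\ell_{m_{x+1}}(a,h_{x+1})}{[2][a-1][a+1]}.
\end{equation}

(b) For $a\sim_mb$, the quantity $\ell_m(a,b)$ is strictly increasing in $b$, and is negative if $b\le a$.
\end{lemma}

\begin{proof}
(a) The first statement is read off from \eqref{r}. Since $p^++p^-=1$ and $[a+1]+[a-1]=[2][a]$, we have $p^{\pm}=([a\pm1]\pm\ell)/([2][a])$. Substituting this in $T_x(h,h)=1/[2]-r_x^+-r_x^-$ gives \eqref{Diag}.

(b) The formula in Lemma \ref{Rates} shows that $p^+$ is strictly increasing in $b$, and that $p^+\le p^-$ if $b\le a$.
\end{proof}

\begin{prop}\label{Simple}
For every $q>0$ and every $\vec m$, there is a nonzero polynomial $R$ such that $\sum_xc_xT_x$ has simple spectrum on $\hat W$ whenever $R(c)\neq0$.
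\end{prop}

\begin{proof}
Let $R$ be the discriminant of the characteristic polynomial. We show that $R\not\equiv0$ by induction on $N$, for all $\vec m$ at once. For $N=1$, the space $\hat W$ is one--dimensional. For $N\geq2$, the value $h_1=m_1+1$ is forced, and $\ell_{m_1}(h_1,1)=-[h_1+1]$. So $T_1$ is diagonal, with entries $y(h_2)$, where
$$
y(a)=\frac{\ell_{m_2}(h_1,a)}{[2][h_1-1]}.
$$
By Lemma \ref{Entries}(b), $y$ is strictly increasing, and is negative for $a\le h_1$. This settles $N=2$.

Let $N\geq3$, and let $\chi_d(\lambda;c)$ be the characteristic polynomial on $\hat W_d$. Denote by $\hat W^{\circ}$ the space attached to $(m_1,\ldots,m_{N-1})$. As modules for $T_1,\ldots,T_{N-2}$,
\begin{equation}\label{Branch}
\hat W_d=\bigoplus_{a\sim_{m_N}d}\hat W_a^{\circ}.
\end{equation}
Setting $c_{N-1}=0$ and using the induction hypothesis, we see that each $\chi_d$ has simple roots for generic $c$. It remains to show that $\chi_d$ and $\chi_{d'}$ are coprime for $d\neq d'$.

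Suppose not. By Gauss's lemma, they have a common factor $F(\lambda;c)$ of positive degree, which is a real homogeneous polynomial, monic in $\lambda$. The sum of the roots of $F$ is therefore a linear form $\sum_xt_xc_x$. We will show that $t_1=0$ and that $t_1<0$.

\underline{Step 1: $t_{N-1}=0$.} Fix $c_1,\ldots,c_{N-2}$ so that the spectrum on $\hat W^{\circ}$ is simple. Let $\lambda$ be a root of $F$ at $c_{N-1}=0$. By \eqref{Branch}, it is an eigenvalue on exactly one $\hat W_a^{\circ}$, with a spectral projection $\Pi$ of rank one. This $a$ satisfies both $a\sim_{m_N}d$ and $a\sim_{m_N}d'$, so $a\geq2$.

The root $\lambda$ is simple for $\chi_d$, $\chi_{d'}$ and $F$, so it has the same continuation to small $c_{N-1}$ for all three. Its derivative in $c_{N-1}$, computed on $\hat W_d$, is $\mathrm{tr}(\Pi T_{N-1})$. The off--diagonal entries of $T_{N-1}$ change $h_{N-1}$, so they do not contribute. By \eqref{Diag}, the derivative equals $C\ell_{m_N}(a,d)$, where $C$ does not depend on $d$. Computed on $\hat W_{d'}$, it equals $C\ell_{m_N}(a,d')$. Lemma \ref{Entries}(b) forces $C=0$. Summing over the roots of $F$ gives $t_{N-1}=0$.

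\underline{Step 2: $t_1=0$.} The automorphism $e_i\mapsto e_{M-i}$ permutes the irreducible modules of $\mathrm{TL}_M$. It replaces $\vec m$ by its reversal and $T_x$ by $T_{N-x}$. So $F$, with the $c_x$ in reverse order, is a common factor for two different summands attached to the reversal of $\vec m$. Now apply Step 1.

\underline{Step 3: $t_1<0$.} The number $t_1$ is the sum of the roots of $F$ at $c=(1,0,\ldots,0)$, and each root has the form $y(a)$. It suffices to show that $a<h_1$ for each root.

Suppose that $y(a)$ is a root and $a\geq h_1$. The corresponding eigenspace of $T_1$ consists of the functions supported on $\{h_2=a\}$. We identify it with the space attached to the shorter sequence $(a-1,m_3,\ldots,m_N)$, whose operators we denote by $\tilde T_1,\ldots,\tilde T_{N-2}$. The compression of $T_x$ to this eigenspace is $\tilde T_{x-1}$ for $x\geq3$. By \eqref{Diag}, the compression of $T_2$ is
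$$
\frac{\ell_{m_2}(a,h_1)}{\ell_{a-1}(a,1)}\,\tilde T_1,
$$
and the coefficient is nonzero by Lemma \ref{Entries}(b), because $h_1\le a$. By induction, we can choose $c_2,\ldots,c_{N-1}$ so that the compressions of $T'=\sum_{x\geq2}c_xT_x$ for $d$ and for $d'$ have no common eigenvalue.

By first order perturbation theory \cite[Chapter II]{Kato}, the eigenvalues of $T_1+\ep T'$ on $\hat W_d$ which tend to $y(a)$ have the form $y(a)+\ep\mu+o(\ep)$, with $\mu$ an eigenvalue of the compression. The same holds for $d'$. So for small $\ep\neq0$ there is no common eigenvalue near $y(a)$. This is impossible, since $F$ has a root there. Hence $t_1<0$, contradicting Step 2.
\end{proof}

The next lemma also follows from \cite[Theorem 1.1]{FP}.

\begin{lemma}\label{Commutant}
An operator on $\hat W$ which commutes with every $T_x$ acts as a scalar on each $\hat W_d$.
\end{lemma}

\begin{proof}
By Proposition \ref{Simple}, the operator preserves each $\hat W_d$. For $N\le2$ these spaces have dimension at most one. For $N\geq3$, by induction it acts as a scalar $\kappa_a$ on each nonzero summand in \eqref{Branch}.

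The integers $a$ with $a\sim_mb$ form the progression $|b-m-1|+1,\ldots,b+m$ of step two, and the progressions for $b$ and $b+2$ both contain $b+m$. It follows that the values of $h_x$ reachable from $h_0=1$ form a progression of step two. It also follows that any two consecutive values of $h_{N-1}$ can be reached from a common value of $h_{N-2}$. So the nonzero summands in \eqref{Branch} are indexed by a progression, and by Lemma \ref{Entries}(a), $T_{N-1}$ has a nonzero entry between any two consecutive ones. Therefore $\kappa_a=\kappa_{a+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Converse}]
Let $\mathrm{TL}_M$ act on $V=\mathbb R^S$ through the $L_i$, and on $V'=\mathbb R^{S'}$ through the $L_i'^*$. The local dualities are the module maps $V'\to V$. Decompose
$$
V=\bigoplus_dW_d\otimes U_d,\qquad V'=\bigoplus_dW_d\otimes U'_d.
$$
The maps $\Phi$ and $\Lambda'^*$ identify $\mathbb R^{\hat S}$ with $EV=\bigoplus\hat W_d\otimes U_d$, and $\mathbb R^{\hat S'}$ with $EV'=\bigoplus\hat W_d\otimes U_d'$. Under these identifications, $\hat L_x$ and $\hat L_x'^*$ both become $EL_{M_x}E$. The identity $D\Lambda'^*=\Phi\hat D$ of Theorem \ref{Main}(a) says that $\hat D$ is the restriction of $D$ to $EV'$.

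After choosing bases of the $U_d$ and $U'_d$, a map $EV'\to EV$ is an array of maps $\hat W_{d'}\to\hat W_d$. If it is a local duality, then by Lemma \ref{Commutant} each entry is zero for $d\neq d'$ and a scalar for $d=d'$. The same scalars define a module map $V'\to V$ which restricts to it. This proves (a).

If the map is any duality and $R(c)\neq0$, then by Proposition \ref{Simple} each entry is zero for $d\neq d'$ and a polynomial in $\hat L$ for $d=d'$. Collecting powers of $\hat L$ gives \eqref{Sum}. Conversely, every sum \eqref{Sum} is a duality by Theorem \ref{Main}.
\end{proof}

\begin{prop}\label{Sharp}
(a) The conclusion of Theorem \ref{Converse}(b) fails for some positive speeds.

(b) Let one process be the two--species ASEP and the other the single--species ASEP, with $\vec m=(1,2,1)$. For every $q>0$, the fused processes have a local duality which is not of the form \eqref{Sum} for any speeds.
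\end{prop}

\begin{proof}
(a) Take SSEP with $\vec m=(1,1,1,1)$ and $c=(1,2,1)$. In occupation variables, the functions
$$
f=(\eta_1-\eta_3)(\eta_2-\eta_4),\qquad g=\eta_1-\eta_2-\eta_3+\eta_4
$$
are both eigenfunctions with eigenvalue $-2$. So $f(\eta)g(\xi)$ is a self--duality. It maps $g$ to a nonzero multiple of $f$. But $g$ lies in a copy of $W_3$ and $f$ in a copy of $W_1$, whereas the maps \eqref{Sum} preserve isotypic components.

(b) In the two--species ASEP, a heavier particle exchanges with a lighter particle or hole on its right at rate $q^{-1/2}$, and on its left at rate $q^{1/2}$. The spaces $V$ and $V'$ are now modules for the Hecke algebra of $S_4$. This algebra is semisimple, and has the same branching rule and Young's rule as $S_4$. Thus $V$ has a summand of shape $(2,1,1)$, and $V'$ has one of shape $(2,2)$.

Here $E=1-e_2/[2]$. For the subalgebra generated by $e_1,e_2$, the two summands restrict to $(2,1)\oplus(1,1,1)$ and to $(2,1)$. On $(1,1,1)$ we have $E=0$. On $(2,1)$, the projection $E$ has rank one and $Ee_1E=\mathrm{tr}(e_1E)E=([2]-1/[2])E$. The same holds with $e_3$ in place of $e_1$. So the image of $E$ in each summand is a line, on which $\hat L_1$ and $\hat L_2$ both act as $1/[2]-[2]$. An isomorphism between the two lines, extended by zero on the other summands, is a local duality. It does not preserve isotypic components, so it is not of the form \eqref{Sum}.
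\end{proof}

\subsection{Open boundary conditions}

Consider ASEP, $w(a)=q^{a/2}$, on $M$ sites. Let particles enter and exit at site $1$ at rates $\alpha>0$ and $\gamma\geq0$, and let them exit and enter at site $M$ at rates $\beta\geq0$ and $\delta\geq0$. Its fusion is the \emph{open ASEP$(q,\vec m)$}. Let $k_x$ be the number of particles at $x$. By Lemma \ref{Rates}, the four boundary rates become
$$
\alpha q^{-k_1/2}\frac{[m_1-k_1]}{[m_1]},\quad
\gamma q^{(m_1-k_1)/2}\frac{[k_1]}{[m_1]},\quad
\beta q^{(k_N-m_N)/2}\frac{[k_N]}{[m_N]},\quad
\delta q^{k_N/2}\frac{[m_N-k_N]}{[m_N]}.
$$
Set $\theta=\gamma/\alpha$ and $\theta_n=\theta q^{M-1-n}$, and define
$$
C^+_n=\frac{(q^n-1)(\beta-\delta\theta_n)}{q^n+\theta_n},\qquad
C^-_n=\frac{(1+\theta_n)(\beta+\delta q^n)}{q^n+\theta_n},\qquad
G_n=\prod_{i=0}^{n-1}\frac{\beta+\delta q^i}{\beta-\delta\theta_i},
$$
with $G_n=1$ if $\beta=\delta=0$.

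The dual process has $j_x$ particles at $x$, and heights $h_0=0$, $h_x=h_{x-1}+m_x-2j_x$. Write $|j|=\sum_xj_x$. In the bulk it is the dynamic ASEP$(q,\vec m)$ with $w(a)=q^{-a/2}+\theta q^{a/2}$ and the same speeds. In addition:
\begin{itemize}
\item it is killed at rate $(\alpha+\gamma)\,p^-_{m_1}(h_0,h_1)$;
\item it gains a particle at site $N$ at rate $C^+_{|j|}\,p^-_{m_N}(h_N,h_{N-1})$;
\item it loses a particle at site $N$ at rate $C^-_{|j|-1}\,p^+_{m_N}(h_N,h_{N-1})$.
\end{itemize}

\begin{theorem}\label{Open}
Suppose that $\beta=\delta=0$, or that $(q-1)(\alpha\beta-\gamma\delta q^{M-1})>0$. Then the rates above are nonnegative, and the two processes are dual with respect to the invertible matrix
$$
\hat D(k,j)=G_{|j|}\prod_{x=1}^N\frac{\mathsf e_{k_x}\big((q^{n_x-i})_{0\le i<m_x-j_x},\ (-\theta q^{l_x-i})_{0\le i<j_x}\big)}{\mathsf e_{k_x}(1,q^{-1},\ldots,q^{1-m_x})}.
$$
Here $\mathsf e_k$ is the elementary symmetric polynomial, $n_x=j_1+\cdots+j_{x-1}$ and $l_x=M_{x-1}-n_x$.
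\end{theorem}

\begin{proof}
Under the second hypothesis, $\beta-\delta\theta_n$ has the sign of $q-1$ for $0\le n<M$. So $G_n$ is defined and nonzero, and $C_n^+\geq0$.

First suppose that all $m_x=1$, and call the configurations $\eta,\xi\in\{0,1\}^M$. For a site $i$, let $n$ and $l$ be the numbers of particles and holes of $\xi$ strictly to its left. Put $a=q^n$ and $b=-\theta q^l$. The function in the theorem is
$$
D(\eta,\xi)=G_{|\xi|}\prod_iu_i^{\eta_i},\qquad u_i=\begin{cases}a,&\xi_i=0,\\ b,&\xi_i=1.\end{cases}
$$
At each site the two functions $a^{\eta_i},b^{\eta_i}$ are linearly independent, so $D$ is invertible by induction on the number of sites. We check that $D$ is local.

\underline{The bond $(i,i+1)$.} If $\xi_i=\xi_{i+1}$, then $u_i=u_{i+1}$. Otherwise $u_iu_{i+1}=qab$ for both orders. So both sides of $L_iD=DL_i'^*$ vanish unless $(\eta_i,\eta_{i+1})$ and $(\xi_i,\xi_{i+1})$ lie in $\{10,01\}$. On these states, using $s_{i-1}=l-n$ for the dual height and omitting a common factor of $D$,
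$$
L_i=q^{-1/2}\begin{pmatrix}-1&1\\q&-q\end{pmatrix},\quad
D=\begin{pmatrix}b&a\\qa&qb\end{pmatrix},\quad
L_i'=\frac{q^{-1/2}}{a-b}\begin{pmatrix}b-qa&qa-b\\a-qb&qb-a\end{pmatrix}.
$$
Multiplying out gives $L_iD=DL_i'^*$.

\underline{The left reservoir.} It annihilates $1^{\eta_1}$ and multiplies $(-\theta)^{\eta_1}$ by $-(\alpha+\gamma)$. This is killing at rate $(\alpha+\gamma)\xi_1$.

\underline{The right reservoir.} At site $M$ we have $b=-\theta_n$. The reservoir maps $u^{\eta_M}$ to $(u-1)\psi$, where $\psi=\delta(1-\eta_M)-\beta\eta_M$. Up to a common factor, the columns of $D$ for $\xi_M=0,1$ are
$$
f_0=a^{\eta_M},\qquad f_1=\frac{\beta+\delta a}{\beta+\delta b}\,b^{\eta_M},\qquad\text{and}\qquad f_1-f_0=\frac{a-b}{\beta+\delta b}\,\psi.
$$
So $f_0$ is mapped to $C_n^+(f_1-f_0)$, and $f_1$ is mapped to $C_n^-(f_0-f_1)$, as needed.

For general $\vec m$, apply Theorem \ref{Main}. The fused dual rates come from Lemma \ref{Rates}. By Theorem \ref{Main}(a), we may compute $\hat D$ with the holes of $\xi$ placed first in each block. Under $\Lambda$, the configuration $\eta$ has weight proportional to $\prod_iq^{-i\eta_i}$. Averaging $\prod_iu_i^{\eta_i}$ in each block gives the stated formula.
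\end{proof}

\begin{remark}
The bulk identity is a form of the vertex--face correspondence, and a duality between these two bulk dynamics is in \cite{GW}. Path bases which diagonalize one boundary operator appear in the study of the two--boundary Temperley--Lieb algebra \cite{dGN}. For other boundary rates, the proof still gives the matrix identity as long as $G_n$ is defined. However, some $C_n^+$ may then be negative, in which case the dual is not a Markov process.
\end{remark}

\section{Dynamic ASEP$(q,\vec m)$}

Let $(m_x)_{x\in\mathbb Z}$ be a bounded sequence of positive integers. Define $M_0=0$ and $M_x-M_{x-1}=m_x$, and assume that $M_x/x\to\bar m$ as $|x|\to\infty$. Take $q=e^{-\ep}$. After a shift of the heights, any positive dynamic parameter corresponds to $w(a)=\cosh(\ep a/2)$. Let $h(t)$ be the process on $\mathbb Z$ with the rates \eqref{r}. It is well defined because these rates are bounded and have finite range. Set $y_x=\ep M_x$ and
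$$
H^{\ep}_t(y_x)=\ep^{1/2}h_x(\ep^{-2}t),
$$
and interpolate linearly in space. Write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\begin{theorem}\label{OU}
Suppose that $H_0^{\ep}$ converges in law in $C(\mathbb R)$ to $\mathcal H_0$. Suppose that for some $u>0$ and $\kappa\in(0,1/2]$, and all $p<\infty$, uniformly in $\ep$,
$$
\|H^{\ep}_0(y)\|_p\le C_pe^{u|y|},\qquad\|H^{\ep}_0(y)-H^{\ep}_0(y')\|_p\le C_p|y-y'|^{\kappa}e^{u(|y|+|y'|)}.
$$
Then $H^{\ep}$ converges in law in $D([0,\infty),C(\mathbb R))$ to the mild solution, started from $\mathcal H_0$, of
$$
\partial_t\mathcal H=\bar m\Big(\partial_y^2\mathcal H-\frac14\mathcal H\Big)+\sqrt{2\bar m}\,\dot{\mathcal W},
$$
where $\dot{\mathcal W}$ is a space--time white noise independent of $\mathcal H_0$.
\end{theorem}

The case $m_x=1$ is \cite[Theorem 1.1]{CGM}, whose hypotheses on the initial data imply ours. Below we drop the superscript $\ep$, and times range over a bounded interval. Constants may depend on this interval and on $p$, but not on $\ep$.

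\subsection{The discrete equation}

Let $g_x=(h_x-h_{x-1})/m_x$, and define
$$
\Gamma(x,x')=g_xg_{x'}\quad(x\neq x'),\qquad\Gamma(x,x)=\frac{m_xg_x^2-1}{m_x-1}\quad(m_x\geq2).
$$
Terms containing $\Gamma(x,x)$ are omitted if $m_x=1$. The function $\Gamma$ is the fusion of the local self--duality $\prod_{i:\xi_i=1}(1-2\eta_i)$ of SSEP, with two dual particles at $x$ and $x'$. In particular, $|\Gamma|\le1$.

Put $\tau=\frac\ep2\tanh(\ep a/2)$. For bounded $j$, uniformly in $a$, we have $w(a+j)/w(a)=1+j\tau+O(\ep^2)$ and $[j]=j+O(\ep^2)$. Therefore
$$
p_m^{\pm}(a,a+m\sigma)=\frac{1\pm\sigma}2\mp\frac{\tau m}4(1-\sigma^2)+O(\ep^2).
$$
Substituting this in \eqref{r}, with $a=h_x$, gives
$$
2(r_x^+-r_x^-)=g_{x+1}-g_x-\tau V_x+O(\ep^2),\qquad4(r_x^++r_x^-)=2-2\Gamma(x,x+1)+O(\ep),
$$
where
\begin{align}
V_x&=\frac{m_x}2(1-g_x^2)+\frac{m_{x+1}}2(1-g_{x+1}^2)+1-g_xg_{x+1}\notag\\
&=\frac{m_x+m_{x+1}}2-\frac{m_x-1}2\Gamma(x,x)-\frac{m_{x+1}-1}2\Gamma(x+1,x+1)-\Gamma(x,x+1).\label{V}
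\end{align}
Define the symmetric operator
$$
\Delta_\ep f(y_x)=\ep^{-2}\Big(\frac{f(y_{x+1})-f(y_x)}{m_{x+1}}-\frac{f(y_x)-f(y_{x-1})}{m_x}\Big),
$$
and write $\Gamma_t$ for $\Gamma$ at time $\ep^{-2}t$. By Dynkin's formula, at the points $y_x$,
\begin{equation}\label{SDE}
dH_t=(\Delta_\ep H_t+F_t)\,dt+d\mathcal M_t,\qquad F_t(y_x)=-\frac{\tanh(\ep^{1/2}H_t(y_x)/2)}{2\ep^{1/2}}\,V_x+O(\ep^{1/2}).
\end{equation}
Thus $|F_t|\le C(1+|H_t|)$. The martingales $\mathcal M(y_x)$ have jumps of size $2\ep^{1/2}$, never jump together, and satisfy
\begin{equation}\label{Bracket}
d\langle\mathcal M(y_x)\rangle_t=\ep^{-1}\big(2-2\Gamma_t(x,x+1)+O(\ep)\big)\,dt.
\end{equation}

\subsection{Tightness and local equilibrium}

\begin{lemma}\label{Tight}
For lattice points $y,y'$ and $2\le p<\infty$,
\begin{align}
\|H_t(y)\|_p&\le Ce^{u|y|},\label{B1}\\
\|H_t(y)-H_t(y')\|_p&\le Ce^{u(|y|+|y'|)}\min\big(|y-y'|^{\kappa},\,t^{-1/4}|y-y'|^{1/2}\big),\label{B2}\\
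\|H_t(y)-H_{t'}(y)\|_p&\le Ce^{2u|y|}\max(|t-t'|,\ep^2)^{\kappa/2}.\label{B3}
\end{align}
The laws of $H$ are tight, and all limit points are continuous.
\end{lemma}

\begin{proof}
Let $Y$ be the walk with generator $\Delta_\ep$ started at $y$, and let $P_t=e^{t\Delta_\ep}$. The walk is a martingale with jumps of order $\ep$, and its bracket grows at a rate between $2$ and $2\max m_x$. So $\mathbb E|Y_t-y|^2\le Ct$ and $\mathbb Ee^{v|Y_t|}\le C_ve^{v|y|}$ for $v>0$. We also have
\begin{equation}\label{Heat}
\sum_zP_t(y,z)^2\le C\ep t^{-1/2},\qquad\int_0^\infty\sum_z\big(P_t(y,z)-P_t(y',z)\big)^2dt\le\frac\ep2|y-y'|.
\end{equation}
The first bound is Nash's estimate for uniformly elliptic conductances on $\mathbb Z$ \cite{CKS}. For the second, let $v=\delta_y-\delta_{y'}$. By the spectral theorem the integral is $\frac12\sup_f\langle v,f\rangle^2/\langle f,-\Delta_\ep f\rangle$, and Cauchy--Schwarz bounds the supremum by $\ep|y-y'|$.

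Couple walks $Y,Y'$ from $y,y'$ by running them independently until they meet, and together afterwards. They cannot cross without meeting, so $|Y-Y'|$ is a martingale. Applying optional stopping to it and to its compensated square, at the exit time from $(0,\sqrt t)$, gives the second of the estimates
\begin{equation}\label{Couple}
\mathbb E|Y_t-Y_t'|=|y-y'|,\qquad\mathbb P(Y_t\neq Y'_t)\le C|y-y'|t^{-1/2}.
\end{equation}

Now write \eqref{SDE} as
$$
H_t=P_tH_0+\int_0^tP_{t-r}F_r\,dr+K_t,\qquad K_t=\int_0^tP_{t-r}\,d\mathcal M_r.
$$
By the Burkholder--Rosenthal inequality and \eqref{Bracket}, for deterministic $f$,
$$
\Big\|\int\sum_zf_r(z)\,d\mathcal M_r(z)\Big\|_p\le C\Big(\ep^{-1}\int\sum_zf_r(z)^2dr\Big)^{1/2}+C\ep^{1/2}\sup|f|.
$$
Distinct lattice points are at least $\ep$ apart, so \eqref{Heat} gives
$$
\|K_t(y)\|_p\le C(t^{1/4}+\ep^{1/2}),\qquad\|K_t(y)-K_t(y')\|_p\le C|y-y'|^{1/2}.
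$$
The quantity $\sup_ye^{-u|y|}\|H_t(y)\|_p$ is locally bounded in $t$ for each $\ep$, because the rates are bounded. Gronwall's inequality now gives \eqref{B1}, and hence the same bound for $F_t$.

If $\|f(z)\|_p\le Ce^{u|z|}$ for all $z$, then \eqref{Couple} and Cauchy--Schwarz give
$$
\|P_tf(y)-P_tf(y')\|_p\le Ce^{u(|y|+|y'|)}t^{-1/4}|y-y'|^{1/2}.
$$
Applying this to $H_0$ and $F_r$ proves the second bound in \eqref{B2}. For the first, we may assume $|y-y'|\le1$ by \eqref{B1}. Only the term $P_tH_0$ needs a different estimate, and its increment has norm at most
$$
C\,\mathbb E\big[|Y_t-Y'_t|^{\kappa}e^{u(|Y_t|+|Y'_t|)}\big]\le C|y-y'|^{\kappa}e^{u(|y|+|y'|)}.
$$
For \eqref{B3}, let $t<t'$ and restart the equation at time $t$. The term $(P_{t'-t}-1)H_t$ is bounded using \eqref{B2} and the moments of $Y$, and the other two terms are bounded as above.

By Kolmogorov's criterion, the process obtained by interpolating $H$ linearly between the times in $\ep^2\mathbb Z$ is tight among continuous functions. On a compact set, it differs from $H$ by at most $C\ep^{1/2}$ times a maximum of $O(\ep^{-3})$ Poisson variables of bounded mean. This difference tends to zero in probability.
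\end{proof}

\begin{lemma}\label{Replace}
Fix $0<t_1<t_2$ and set $\bar\Gamma=\int_{t_1}^{t_2}\Gamma_t\,dt$. As $\ep\to0$, the variables $\bar\Gamma(x,x)$ and $\bar\Gamma(x,x+1)$ tend to zero in $L^1$, uniformly for $y_x$ in a bounded set.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the generator of the fused SSEP with two particles, acting on the pair $(x,x')$. By Theorem \ref{Main}(b), applied bond by bond, the generator of the fused SSEP acting on the configuration sends $\Gamma$ to $\mathcal G\Gamma$. The rates \eqref{r} differ from the symmetric ones by $O(\ep)$. So
$$
\Gamma_{t_2}-\Gamma_{t_1}=\ep^{-2}\big(\mathcal G\bar\Gamma+O(\ep)\big)+\text{a martingale increment of variance }O(\ep^{-2}),
$$
and hence $\|\mathcal G\bar\Gamma(x,x')\|_2\le C\ep$ for all $x,x'$.

Take any sequence $\ep\to0$, and sites $x=x_\ep$ with $y_x$ bounded. Along a subsequence, $(m_{x+i})_{i}$ converges pointwise and $(\bar\Gamma(x+i,x+j))_{i\le j}$ converges in law. The limit is almost surely a bounded harmonic function for the two--particle chain with the limiting capacities. That chain is irreducible, and is a reversible nearest--neighbour walk with bounded conductances on a subgraph of $\mathbb Z^2$. It is therefore recurrent, and the limit is a random constant $\Gamma_\infty$.

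For fixed $l$, let $n=M_{x+l}-M_x$, which is eventually constant along the subsequence. By the definition of $\Gamma$, the quantity $(h_{x+l}-h_x)^2-n$ is a sum of $n(n-1)$ values of $\Gamma$. By the second bound in \eqref{B2}, $\mathbb E(h_{x+l}-h_x)^2\le Cn$ at times $\ep^{-2}t$ with $t\in[t_1,t_2]$, where $C$ does not depend on $l$ once $\ep$ is small. Integrating in time and passing to the limit gives $n(n-1)\mathbb E|\Gamma_\infty|\le Cn$. Letting $l\to\infty$ shows that $\Gamma_\infty=0$.
\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem \ref{OU}]
Let $\mathcal H$ be a limit point of $H$. For $\varphi\in C_c^\infty(\mathbb R)$, set $(f,\varphi)_\ep=\ep\bar m\sum_xf(y_x)\varphi(y_x)$. By \eqref{SDE},
\begin{equation}\label{MP}
(H_t-H_0,\varphi)_\ep-\int_0^t\big((H_r,\Delta_\ep\varphi)_\ep+(F_r,\varphi)_\ep\big)\,dr
\end{equation}
is a martingale, whose bracket is determined by \eqref{Bracket}. Taylor expansion gives
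$$
\Delta_\ep\varphi(y_x)=\frac{m_x+m_{x+1}}2\varphi''(y_x)+O(\ep),\qquad F_r(y_x)=-\frac14H_r(y_x)V_x+O\big(\ep^{1/2}+\ep|H_r(y_x)|^3\big).
$$
The error terms are negligible by \eqref{B1}.

The terms containing $\Gamma$ in \eqref{V} and \eqref{Bracket} are also negligible. Indeed, $\Gamma$ is bounded, so we can discard a short initial time interval. By Lemma \ref{Tight}, we can then freeze $H_r$ on each interval of a fine partition of the remaining times. The resulting error is small in probability, uniformly as $\ep\to0$. On each interval, Lemma \ref{Replace} applies.

The measures $\ep\bar m\sum_x\delta_{y_x}$ and $\ep\sum_x\frac{m_x+m_{x+1}}2\delta_{y_x}$ both converge vaguely to Lebesgue measure, the first because $M_x/x\to\bar m$. The bound \eqref{B1} gives uniform integrability of \eqref{MP} and of its square. So, with $(\cdot,\cdot)$ the $L^2(\mathbb R)$ pairing,
$$
(\mathcal H_t-\mathcal H_0,\varphi)-\bar m\int_0^t\Big(\mathcal H_r,\varphi''-\frac14\varphi\Big)\,dr
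$$
is a continuous martingale in the filtration of $\mathcal H$, with bracket $2\bar mt\,(\varphi,\varphi)$.

By L\'evy's characterization, these martingales form $\sqrt{2\bar m}$ times a cylindrical Wiener process independent of $\mathcal H_0$. Since $\|\mathcal H_t(y)\|_2\le Ce^{u|y|}$, the identity extends by approximation to the time--dependent test functions $e^{(t-r)\bar m(\partial_y^2-1/4)}\varphi$, which have Gaussian decay. This identifies $\mathcal H$ with the mild solution. All limit points therefore have the same law.
\end{proof}

\begin{thebibliography}{GKRV09}

\bibitem[BC22]{BC} G. Barraquand and I. Corwin. Markov duality and Bethe ansatz formula for half-line open ASEP. arXiv:2212.07349.

\bibitem[Bor20]{Bor} A. Borodin. Symmetric elliptic functions, IRF models, and dynamic exclusion processes. \emph{J. Eur. Math. Soc.} 22, 2020.

\bibitem[Buf20]{Buf} A. Bufetov. Interacting particle systems and random walks on Hecke algebras. arXiv:2003.02730.

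\bibitem[CGM19]{CGM} I. Corwin, P. Ghosal and K. Matetski. Stochastic PDE limit of the dynamic ASEP. arXiv:1906.04069.

\bibitem[CGRS14]{CGRS} G. Carinci, C. Giardin\`a, F. Redig and T. Sasamoto. A generalized asymmetric exclusion process with $U_q(\mathfrak{sl}_2)$ stochastic duality. arXiv:1407.3367.

\bibitem[CKS87]{CKS} E. Carlen, S. Kusuoka and D. Stroock. Upper bounds for symmetric Markov transition functions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 23, 1987.

\bibitem[dGN09]{dGN} J. de Gier and A. Nichols. The two-boundary Temperley--Lieb algebra. \emph{J. Algebra} 321, 2009.

\bibitem[FKZ22]{FKZ} C. Franceschini, J. Kuan and Z. Zhou. Orthogonal polynomial duality and unitary symmetries of multi--species ASEP$(q,\boldsymbol\theta)$ and higher--spin vertex models via $^*$--bialgebra structure of higher rank quantum groups. arXiv:2209.03531.

\bibitem[FP18]{FP} S. Flores and E. Peltola. Generators, projectors, and the Jones-Wenzl algebra. arXiv:1811.12364.

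\bibitem[GHJ89]{GHJ} F. Goodman, P. de la Harpe and V. Jones. \emph{Coxeter Graphs and Towers of Algebras}. Springer, 1989.

\bibitem[GKRV09]{GKRV} C. Giardin\`a, J. Kurchan, F. Redig and K. Vafayi. Duality and hidden symmetries in interacting particle systems. \emph{J. Stat. Phys.} 135, 2009.

\bibitem[GW23]{GW} W. Groenevelt and C. Wagenaar. A generalized dynamic asymmetric exclusion process: orthogonal dualities and degenerations. arXiv:2306.12318.

\bibitem[Kat66]{Kato} T. Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem[Kua19]{Kuan} J. Kuan. Stochastic fusion of interacting particle systems and duality functions. arXiv:1908.02359.

\bibitem[Kur73]{Kurtz} T. Kurtz. A limit theorem for perturbed operator semigroups with applications to random evolutions. \emph{J. Funct. Anal.} 12, 1973.

\bibitem[Sch97]{Sch} G. Sch\"utz. Duality relations for asymmetric exclusion processes. \emph{J. Stat. Phys.} 86, 1997.

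\bibitem[Wen88]{Wenzl} H. Wenzl. Hecke algebras of type $A_n$ and subfactors. \emph{Invent. Math.} 92, 1988.

\end{thebibliography}

\end{document}
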